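\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\ee}{\mathbb E}
\renewcommand{\P}{\mathrm P}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\inv}{_{\mathrm{inv}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\erg}{{\bf($\phi$-Erg)}}
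\newcommand{\pur}{{\bf(Pur)}}
\newcommand{\mom}{{\bf(Mom)}}
\newcommand{\sg}{{\bf(SG)}}
\newcommand{\nc}{{\bf(NC)}}

\begin{document}

\title{Convergence of Quantum Trajectories without Purification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum trajectories of an ergodic channel are known to converge geometrically to their invariant measure when they purify. We remove the purification assumption. Whenever the invariant measure is unique, the Wasserstein distance to it, averaged over the period of the channel, is at most $C\exp(-cn^{1/4})$. The convergence is geometric for finitely many Kraus operators with algebraic entries. For invertible Kraus operators with a small moment it is geometric unless a tensor factor of the system performs a unitary random walk with no spectral gap. The spectral gap conjecture for compact simple Lie groups rules out this exception. Conversely, geometric convergence in all cases would prove that conjecture for $SO(3)$.
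\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu$ be a Borel measure on $M_k(\cc)$ such that
\begin{equation}\label{eq:stoch}
\int v^*v\d\mu(v)=\id .
\end{equation}
It defines a Markov kernel on the projective space $\P(\cc^k)$ by
\[
\Pi f(\hat x)=\int f(v\cdot\hat x)\,\|vx\|^2\d\mu(v),
\]
where $x$ is a unit vector in the line $\hat x$. The associated chain $(\hat x_n)$ is called a quantum trajectory. It describes the state of a system after $n$ indirect measurements with Kraus operators $v$. Its mean evolution is the channel $\phi(\rho)=\int v\rho v^*\d\mu(v)$. We give $\P(\cc^k)$ the metric $d(\hat x,\hat y)=(1-|\langle x,y\rangle|^2)^{1/2}$ and write $W_1$ for the corresponding Wasserstein distance.

Following Maassen and K\"ummerer \cite{MK}, call a subspace \emph{dark} if every product of elements of $\supp\mu$ restricts on it to a multiple of an isometry. Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP} worked under two conditions.
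\begin{description}
\item[\erg] There is exactly one minimal nonzero subspace $E$ invariant under $\supp\mu$.
\item[\pur] Every nonzero dark subspace is a line.
\end{description}
They proved that $\Pi$ then has a unique invariant probability measure $\nu\inv$, and that
\[
\cE_n:=\sup_\nu\, W_1\Big(\frac1m\sum_{j=0}^{m-1}\nu\Pi^{mn+j},\ \nu\inv\Big)
\]
decays geometrically. Here $\nu$ runs over all probability measures and $m$ is the period of $\phi$ on $E$.

Uniqueness implies \erg\ (see Section~\ref{sec:dark}), but it does not imply \pur. Our first result assumes nothing except uniqueness.

\begin{theorem}\label{thm:general}
Assume that $\Pi$ has a unique invariant probability measure, and let $r$ be the largest dimension of a dark subspace of $E$. There are $C,c>0$ such that for all $n$,
\[
\cE_n\le C\exp(-cn^{\alpha}),
\]
where $\alpha=1$ if $r=1$, and $\alpha=\frac r{3r+2}\ge\frac14$ if $r\ge2$.
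\end{theorem}

To describe when the rate is geometric we need three notions. Put $\cond(v)=\|v\|\|v^{-1}\|$. The first is a moment condition.
\begin{description}
\item[\mom] For $\mu$-almost all $v$ the map $v|_E$ is invertible, and $\int\|v|_E\|^2\cond(v|_E)^{s_0}\d\mu(v)<\infty$ for some $s_0>0$.
\end{description}
Next, we say that $\mu$ \emph{splits} if there is a linear identification $E=\bigoplus_i\cY_i\otimes\cc^s$, with $s\ge2$, such that almost every $v$ permutes the summands and acts on each as the tensor product of a linear map and a unitary matrix. Finally, a subgroup of a compact group $G$ has a \emph{spectral gap} if its action on the mean zero functions $L^2_0(G)$ has no almost invariant unit vectors. The spectral gap conjecture is the following statement.
\begin{description}
\item[\sg] Every dense subgroup of a compact connected simple Lie group has a spectral gap.
\end{description}

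\begin{theorem}\label{thm:geometric}
Assume that $\Pi$ has a unique invariant probability measure. Then $\cE_n\le C\lambda^n$ for some $C>0$ and $\lambda<1$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\mu$ is supported on finitely many matrices with algebraic entries, of arbitrary ranks;
\item[(b)] \mom\ holds and $\mu$ does not split;
\item[(c)] \mom\ holds and the conjecture \sg\ is true.
\end{enumerate}
\end{theorem}

Case (b) has no arithmetic hypothesis. It applies for instance to time-reversal invariant measurements of a half-integer spin, which never purify (Appendix~\ref{app:quat}).

One would like uniqueness to imply geometric convergence for every $\mu$, and we do not prove this. Appendix~\ref{app:su2} shows that this statement, even under \mom, implies \sg\ for $SO(3)$. That problem is open even for almost every pair of rotations \cite{GJS,PS}. So under \mom\ the desired statement lies between \sg\ and its simplest case. When neither \mom\ nor (a) holds we only have Theorem~\ref{thm:general}, and we do not expect its exponent to be optimal.

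\medskip
The closest earlier work is that of Benoist, Pellegrini and Szczepanek \cite{BPS}. Without \pur, they classify the invariant measures by the orbits of a compact group, and show that uniqueness means transitivity of this group. They also prove that the trajectory approaches the maximal dark subspaces geometrically fast, and that the chain induced on these subspaces converges geometrically. They give no rate for the law of $\hat x_n$ itself. This requires equidistribution \emph{inside} the dark subspaces, which is our subject. Apart from Lemma~\ref{lem:factor}, Section~\ref{sec:dark} and Lemma~\ref{lem:base} essentially recover results of \cite{BFPP,BPS} in the form we need. The spectral results of \cite{GLP,BHP} and the purification rate of \cite{BAGG} assume contractivity or \pur.

If $\mu$ is a probability measure on $SU(k)$, the trajectory is driven by a random walk on a compact group. Theorem~\ref{thm:general} then follows, with a better exponent, from Varj\'u's work \cite{Varju} (see \cite{Borda}), and Theorem~\ref{thm:geometric}(a) follows from \cite{BG,BdS}. We use the results of \cite{Varju,BdS} as inputs. The difficulty in general is that the unitary increments, and their probabilities, depend on the whole past.

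The use of holonomies and of operators twisted by representations goes back to Dolgopyat's work on compact group extensions \cite{Dolgopyat}. Exponential mixing is known for certain locally constant extensions \cite{Naud} and for frame flows in rank one \cite{SW,CS}. Twisted operators for non-proximal i.i.d.\ matrix products are studied in \cite{GQX}. The main new point here is the dichotomy of Proposition~\ref{prop:dichotomy}: unless $\mu$ splits, the regularity of the law of the dark subspace supplies the Diophantine property that the Bourgain--Gamburd method requires.

\medskip
Section~\ref{sec:dark} introduces the group acting inside the dark subspaces. Theorem~\ref{thm:general} is proved in Section~\ref{sec:conv} and Theorem~\ref{thm:geometric} in Section~\ref{sec:geom}.

\smallskip
\paragraph{\textbf{Notation}} Norms of linear maps are operator norms unless marked HS (Hilbert--Schmidt), and $a_1(W)\ge a_2(W)\ge\cdots$ are the singular values of $W$. The constants $C,c>0$ and $\lambda\in(0,1)$ depend on $\mu$ and may change from line to line. We let $\mu_n$ be the image of $\mu^{\otimes n}$ under $(v_1,\dots,v_n)\mapsto v_n\cdots v_1$. A \emph{word} is a product of elements of $\supp\mu$.

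\section{Dark subspaces and the holonomy group}\label{sec:dark}

By \eqref{eq:stoch},
\begin{equation}\label{eq:mass}
\int\|Wx\|^2\d\mu_n(W)=\|x\|^2,\qquad \int\|W\|^2\d\mu_n(W)\le k .
\end{equation}
We extend a function $f$ on $\P(\cc^k)$ to $\cc^k$ by $f(x)=\|x\|^2f(\hat x)$ and $f(0)=0$. Then $\Pi^nf(x)=\int f(Wx)\d\mu_n(W)$. Call $f$ a \emph{test function} if it is $1$-Lipschitz and bounded by $1$ on $\P(\cc^k)$. Test functions suffice to compute $W_1$ by duality.

\begin{lemma}\label{lem:lip}
For a test function $f$ and $n\ge0$, we have $|\Pi^nf(x)-\Pi^nf(y)|\le2(\|x\|+\|y\|)\|x-y\|$. In particular $\Pi^nf$ is $6$-Lipschitz on $\P(\cc^k)$.
\end{lemma}
\begin{proof}
The case $n=0$ follows from $d(\hat x,\hat y)\le\|x-y\|/\|x\|$. Apply it to $Wx$ and $Wy$, integrate, and use the Cauchy--Schwarz inequality and \eqref{eq:mass}. For the last claim, choose unit representatives with $\|x-y\|\le\sqrt2\,d(\hat x,\hat y)$.
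\end{proof}

Thus $\Pi$ is Feller, and every nonempty compact invariant set carries an invariant measure. Distinct minimal invariant subspaces have disjoint projective spaces, so uniqueness implies \erg.

We recall the Perron--Frobenius theorem for channels (\cite{EHK}; see \cite[Section 3.1]{BFPP}). Under \erg\ there is a unique invariant state $\rho\inv$, its range is $E$, and for every state $\rho$,
\begin{equation}\label{eq:PF}
\Big\|\frac1m\sum_{j=0}^{m-1}\phi^{n+j}(\rho)-\rho\inv\Big\|\le C\lambda^n .
\end{equation}
Moreover $E$ is an orthogonal sum of subspaces $E_j$, $j\in\mathbb Z/m\mathbb Z$, with $vE_j\subset E_{j+1}$ for $v\in\supp\mu$.

By \eqref{eq:PF}, $\ee\, d(\hat x_l,\P(E))^2\le C\lambda^l$. Hence $\sup|\Pi^lh|\le\sup_{\P(E)}|h|+C\lambda^l$ for every $6$-Lipschitz function $h$. By Lemma~\ref{lem:lip}, it suffices to prove both theorems for the restriction of $\mu$ to $E$. \emph{From now on $\mu$ is irreducible, that is, $E=\cc^k$.}

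Let $S$ be the closure of the set of complex multiples of words. It is a semigroup, it spans $M_k(\cc)$ by Burnside's theorem, and its elements restrict to multiples of isometries on dark subspaces.

\begin{lemma}\label{lem:rank}
The minimal rank of a nonzero element of $S$ is $r$, and the elements of rank $r$ have dark ranges. Moreover $\int a_{r+1}(W)^2\d\mu_n\le C\lambda^{2n}$, where $a_{k+1}=0$.
\end{lemma}
\begin{proof}
Let $D$ be dark of dimension $r$, and let $0\ne A\in S$. There is $B\in S$ with $ABD\neq0$. Then $AB$ is injective on $D$, and $ABD$ is dark. So $A$ has rank at least $r$, and its range is dark if equality holds. This settles the case $r=k$, so assume $r<k$.

We follow \cite{BFPP,BPS}. Give $(v_1,\dots,v_n)$ the law $k^{-1}\|v_n\cdots v_1\|_{\rm HS}^2\d\mu^{\otimes n}$; these laws are consistent. Let $A_n$ be the product $v_n\cdots v_1$ divided by its HS norm. Then $M_n=A_n^*A_n$ is a bounded martingale, so $\ee\|M_{n+p}-M_n\|\to0$ for every $p$. This expectation equals $\ee\,\Delta_p(A_n)$, where
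\[
\Delta_p(A)=\int\big\|A^*W^*WA-\tr(A^*W^*WA)\,A^*A\big\|\d\mu_p(W).
\]
The functions $\Delta_p$ are continuous, and they all vanish at $A$ only if the range of $A$ is dark. By compactness, $a_{r+1}(A_n)\to0$ in probability. In particular $S$ has a nonzero element of rank at most $r$.

It also follows that
\[
\int\|{\wedge^{r+1}}W\|^{2/(r+1)}\d\mu_n=k\,\ee\|{\wedge^{r+1}}A_n\|^{2/(r+1)}\longrightarrow0 .
\]
This sequence is submultiplicative, so it decays geometrically, and it dominates $\int a_{r+1}(W)^2\d\mu_n$.
\end{proof}

The next construction is classical for matrix semigroups (see \cite{RR}). Take $A\in S$ of rank $r$. After multiplying it on the right by an element of $S$, we may assume $\tr A\ne0$. Then $A$ acts on its range $D$ as a nonzero multiple of a unitary map. So suitable multiples of powers of $A$ converge to an idempotent $P\in S$ with range $D$.

Fix any idempotent $P\in S$ of rank $r$, with range $D$. Let $\iota:D\to\cc^k$ be the inclusion, and define closed cones
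\[
\cJ=S\iota\subset\mathrm{Hom}(D,\cc^k),\qquad \cL=PS\subset\mathrm{Hom}(\cc^k,D).
\]
Every $J\in\cJ$ is $\|J\|$ times an isometry. We have $PS\iota=\rr_+K$, where $K$ is a closed subsemigroup of $U(D)$ containing the scalars, hence a compact group. We call $G=K/U(1)$ the \emph{holonomy group}.

For $L\in\cL$ and $J\in\cJ$ we have $JL\in S$ and $LJ\in\rr_+K$. When $LJ\ne0$, we write $[LJ]$ for its class in $G$. The cone $\cJ$ is stable under $S$ on the left and $K$ on the right, and $\cL$ is stable under $K$ on the left and $S$ on the right.

The following factorization is what removes the dependence on the past.

\begin{lemma}\label{lem:factor}
There are Borel maps $W\mapsto J_W\in\cJ$ and $W\mapsto L_W\in\cL$ on $S$, with $\|J_W\|=1$ and $\|L_W\|\le C\|W\|$, such that $\varepsilon_W:=\|W-J_WL_W\|$ satisfies
\[
\int\varepsilon_W^2\d\mu_n\le C\lambda^{2n}.
\]
\end{lemma}
\begin{proof}
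Since $S$ spans $M_k(\cc)$, there are $c_0>0$ and finitely many pairs $(L,J)$ of unit elements such that every $W$ satisfies $\|LWJ\|\ge c_0\|W\|$ for one of them. For $0\ne W\in S$, use the first such pair and put
\[
J_W=WJ/\|WJ\|,\qquad L_W=\|WJ\|\,(LWJ)^{-1}LW .
\]
Put also $J_0=\iota$ and $L_0=0$. As $LWJ\in\rr_+K$, we have $L_W\in\cL$ and $\|L_W\|\le C\|W\|$.

By Lemma~\ref{lem:rank} it remains to show that $\varepsilon_W\le Ca_{r+1}(W)$. This is clear if $a_{r+1}(W)\ge c_0\|W\|/2$. Otherwise take $W'$ of rank at most $r$ with $\|W-W'\|=a_{r+1}(W)$. For $A$ in the segment $[W',W]$ we have $\|(LAJ)^{-1}\|\le2/(c_0\|W\|)$. So the map $A\mapsto A-AJ(LAJ)^{-1}LA$ is $C$-Lipschitz on this segment. It vanishes at $W'$ and equals $W-J_WL_W$ at $W$.
\end{proof}

\begin{lemma}\label{lem:trans}
If $\Pi$ has a unique invariant probability measure, then $G$ is transitive on $\P(D)$.
\end{lemma}
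\begin{proof}
For $\hat x\in\P(D)$, the set $\{J\cdot\hat x:J\in\cJ,\ \|J\|=1\}$ is compact and invariant. By uniqueness, any two such sets meet. If $J\cdot\hat x=J'\cdot\hat x'$, choose $L\in\cL$ with $LJ\neq0$. Then $LJ'\ne0$ and $[LJ]\cdot\hat x=[LJ']\cdot\hat x'$.
\end{proof}

For $r=1$ both theorems follow from \cite{BFPP}. \emph{In the next two sections we assume only that $\mu$ is irreducible, that $r\ge2$, and that $G$ is transitive on $\P(D)$.} By the classification of compact groups transitive on spheres (see \cite{Onishchik,BPS}), $K$ is then $U(r)$ or a conjugate of $U(1)\cdot Sp(r/2)$. So $K$ is connected, and $G$ is simple with trivial centre.

We finally locate $\cJ$ and $\cL$ with respect to the cycle $(E_j)$. Every element of $S$ shifts the $E_j$ by some fixed amount, and this amount is zero for the idempotent $P$. Hence $D=\bigoplus_j D\cap E_j$, and $K$ permutes these summands. By transitivity $D$ lies in a single $E_j$, say $E_0$. Thus each $J\in\cJ$ has its range in one $E_j$, and each $L\in\cL$ vanishes on all the $E_i$ except one, $E_{j'}$. Put
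\[
w_n(L,J)=\int\|LWJ\|^2\d\mu_n(W)=\frac1r\tr\big(L\phi^n(JJ^*)L^*\big).
\]
Then $w_n(L,J)=0$ unless $j+n\equiv j'$. By \eqref{eq:PF} there is $n_1$ such that
\begin{equation}\label{eq:w}
w_n(L,J)\ge c\|L\|^2\|J\|^2\quad\text{if } n\ge n_1\text{ and } j+n\equiv j'.
\end{equation}

\section{Convergence}\label{sec:conv}

When $w_n(L,J)>0$, let $\eta^n_{L,J}$ be the law of $[LWJ]$ under the probability $\|LWJ\|^2\d\mu_n/w_n(L,J)$. We first control $\Pi$ by the Fourier coefficients of these measures, then estimate the coefficients, and finally sum over representations.

Below, $\tau$ is a nontrivial irreducible unitary representation of $G$ on a space $V_\tau$ of dimension $d_\tau$, and $|\tau|$ is $2$ plus the norm of its highest weight. We use the following standard facts: $\tau$ is $C|\tau|$-Lipschitz, its Casimir eigenvalue is at least $c|\tau|^2$, $d_\tau\ge c|\tau|$, and $\sum_{|\tau|\le R}d_\tau^2\le CR^{\dim G}$. Writing $\tau(\eta)=\int\tau\d\eta$, we set
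\[
\beta_n(\tau)=\sup\big\{\|\tau(\eta^n_{L,J})\|:\ w_n(L,J)>0\big\}.
\]

\subsection{Convergence for equivariant functions}

For a function $F$ on $\cJ$, put $\Pi F(J)=\int F(vJ)\d\mu(v)$ and
\[
\|F\|_0=\sup_{J\neq0}\frac{\|F(J)\|}{\|J\|^2},\qquad
\|F\|_1=\sup_{J\ne J'}\frac{\|F(J)-F(J')\|}{(\|J\|+\|J'\|)\|J-J'\|}.
\]
Let $\cF_\tau$ be the space of maps $F:\cJ\to\mathrm{End}(V_\tau)$ with $\|F\|_1<\infty$ and
\[
F(tJu)=t^2\tau(u)^{-1}F(J)\qquad(t\ge0,\ u\in K).
\]
On this space $\|\Pi F\|_0\le\|F\|_0\le\|F\|_1$.

\begin{lemma}\label{lem:LY}
There are $C_0\ge1$ and $\lambda<1$ such that for all $\tau$, all $F\in\cF_\tau$ and all $n,l\ge1$,
\begin{align}
\|\Pi^nF\|_1&\le C_0|\tau|\,\|F\|_0+C_0\lambda^n\|F\|_1,\label{eq:LY1}\\
\|\Pi^{n+l}F\|_0&\le\beta_n(\tau)\|F\|_0+C_0\lambda^l\|F\|_1.\label{eq:LY2}
\end{align}
\end{lemma}
\begin{proof}
Let $\max(\|J\|,\|J'\|)=1$ and $\delta=\|J-J'\|$. By \eqref{eq:mass} and Lemma~\ref{lem:factor}, \eqref{eq:LY1} follows from the bound
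\begin{equation}\label{eq:pointwise}
\|F(WJ)-F(WJ')\|\le C\delta\big(|\tau|\,\|F\|_0\|W\|^2+\|F\|_1\|W\|\varepsilon_W\big),\qquad W\in S.
\end{equation}
Write $L=L_W$, and assume by symmetry that $\|LJ'\|\le\|LJ\|$. Both $\|WJ\|$ and $\|WJ'\|$ are at most $\|LJ\|+\varepsilon_W$. If $\|LJ\|\le\varepsilon_W$, then \eqref{eq:pointwise} follows from the definition of $\|F\|_1$.

Otherwise both norms are at most $2\|LJ\|$. Let $g=(LJ)^{-1}LJ'=tu$, with $0\le t\le1$ and $u\in K$. Then $\|g-\id\|\le C\delta\|W\|/\|LJ\|$. Since $L(J'-Jg)=0$,
\[
\|WJ'-WJg\|\le\varepsilon_W\|J'-Jg\|\le C\varepsilon_W\delta\|W\|/\|LJ\| .
\]
Hence $\|F(WJ')-F(WJg)\|\le C\delta\|F\|_1\|W\|\varepsilon_W$. By equivariance,
\[
\|F(WJg)-F(WJ)\|\le C|\tau|\,\|g-\id\|\,\|F\|_0\|LJ\|^2\le C\delta|\tau|\,\|F\|_0\|W\|^2 .
\]
This proves \eqref{eq:pointwise}.

For \eqref{eq:LY2}, let $\|J\|=1$ and write $\Pi^{n+l}F(J)=\iint F(WBJ)\d\mu_n(B)\d\mu_l(W)$. Replacing $W$ by $J_WL_W$ changes this by at most $C\lambda^l\|F\|_1$. Integrating in $B$ and using equivariance, we get
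\begin{equation}\label{eq:decouple}
\Pi^{n+l}F(J)=\int w_n(L_W,J)\,\tau(\eta^n_{L_W,J})^*F(J_W)\d\mu_l(W)+O(\lambda^l\|F\|_1).
\end{equation}
Finally, $\int w_n(L_W,J)\d\mu_l=\iint\|J_WL_WBJ\|^2\d\mu_n\d\mu_l\le1+C\lambda^l$.
\end{proof}

\begin{corollary}\label{cor:iterate}
If $\beta_n(\tau)\le\beta\le1$ with $\beta>0$, then for all $l,p\ge1$ and $F\in\cF_\tau$,
\[
\|\Pi^pF\|_0\le\big(\beta+2C_0^2|\tau|\lambda^l/\beta\big)^{\lfloor p/(n+l)\rfloor}\|F\|_1 .
\]
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:LY}, the quantity in parentheses bounds the operator norm of $\Pi^{n+l}$ for the norm $\max\big(\|F\|_0,\ \beta\|F\|_1/(2C_0|\tau|)\big)$.
\end{proof}

The trivial representation is handled by the same formula.

\begin{lemma}\label{lem:base}
Let $F:\cJ\to\rr$ satisfy $F(tJu)=t^2F(J)$. On the unit sphere of $\cJ$, the function $\frac1m\sum_{j<m}\Pi^{p+j}F$ is within $C\lambda^p\|F\|_1$ of a constant.
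\end{lemma}
\begin{proof}
Formula \eqref{eq:decouple} holds with $\tau=1$. By \eqref{eq:PF},
\[
\frac1m\sum_{j<m}w_{n+j}(L,J)=\tr(L\rho\inv L^*)+O(\lambda^n\|L\|^2)
\]
for unit $J$. Take $l=\lfloor p/2\rfloor$ and $n=p-l$.
\end{proof}

\subsection{Estimates on the holonomy group}

\begin{lemma}\label{lem:low}
For every $R$ there is $n_0\geq n_1$ such that $\beta_{n_0}(\tau)<1$ whenever $|\tau|\le R$.
\end{lemma}
\begin{proof}
Fix $\epsilon>0$ and an $\epsilon$-net $g_1,\dots,g_q$ in $G$. By Got\^o's theorem, each $g_i$ is a commutator $x_iy_ix_i^{-1}y_i^{-1}$. For each of the $4q$ elements $x_i^{\pm1},y_i^{\pm1}$, choose a lift $u\in K$ and a word having a multiple close to $\iota uP$. Multiply all these words, in the order
\[
x_iy_ix_i^{-1}y_i^{-1}\prod_{j\ne i}x_jx_j^{-1}y_jy_j^{-1}.
\]
We obtain words $W^{(1)},\dots,W^{(q)}$ of a \emph{common} length $n_2$, such that $W^{(i)}$ has a multiple as close as we like to $\iota u_iP$, with $[u_i]=g_i$. Since $PW^{(i)}\iota\ne0$, $m$ divides $n_2$.

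Put $n_0=2n_1+m+n_2$, and let $L,J$ be unit elements with $w_{n_0}(L,J)>0$. For some $0\le j<m$, both $w_{n_1+j}(L,\iota)$ and $w_{n_1+m-j}(P,J)$ are at least $c$, by \eqref{eq:w}. By \eqref{eq:mass} there are nonzero $B\in\supp\mu_{n_1+j}$ and $B'\in\supp\mu_{n_1+m-j}$ with $\|LB\iota\|\ge c\|B\|$ and $\|PB'J\|\ge c\|B'\|$.

If the approximations above are fine enough, independently of $L$ and $J$, then $[LBW^{(i)}B'J]$ is within $\epsilon$ of $[LB\iota]\,g_i\,[PB'J]$. So the support of $\eta=\eta^{n_0}_{L,J}$ is $2\epsilon$-dense.

Suppose $\|\tau(\eta)\|=1$. Then $g\mapsto\tau(g)\psi$ is constant on $\supp\eta$ for some unit vector $\psi$. This function is $CR$-Lipschitz and has Haar mean zero, which is impossible if $\epsilon$ is small in terms of $R$. Finally, the unit pairs $(L,J)$ with $w_{n_0}(L,J)>0$ form a compact set by \eqref{eq:w}, and $\tau(\eta^{n_0}_{L,J})$ is continuous on it.
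\end{proof}

Put $\mathrm{gap}_R(\eta)=1-\max_{|\tau|\le R}\|\tau(\eta)\|$. Varj\'u's theorem \cite[Theorem 6]{Varju} provides $c$ and $R_0$, depending only on $G$, such that every probability measure $\eta$ on $G$ satisfies
\[
\mathrm{gap}_R(\eta)\ge c\,\mathrm{gap}_{R_0}(\eta)\,(\log R)^{-A}\qquad(R\ge R_0).
\]
For the types $A_{r-1}$ and $C_{r/2}$ which occur here, his exponent is $A=1+2/r$.

With Lemma~\ref{lem:low}, this gives one $n_0$ such that $\beta_{n_0}(\tau)\le1-c(\log|\tau|)^{-A}$ for all $\tau$. Corollary~\ref{cor:iterate} with $l=\lceil C\log|\tau|\rceil$ then yields
\begin{equation}\label{eq:stretched}
\|\Pi^pF\|_0\le C\exp\big(-cp\,(\log|\tau|)^{-1-A}\big)\|F\|_1,\qquad F\in\cF_\tau .
\end{equation}

\subsection{Convergence in Wasserstein distance}

\begin{proposition}\label{prop:sum}
Let $p=\lfloor n/2\rfloor$. Suppose that $\|\Pi^pF\|_0\le\epsilon\|F\|_1$ for all $|\tau|\le R$ and $F\in\cF_\tau$. Then, for any invariant probability measure $\nu\inv$,
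\[
\cE_n\le C\big(R^{\dim G}\epsilon^2+R^{-2}\big)^{1/(\dim G+2)}+C\lambda^n .
\]
\end{proposition}
\begin{proof}
Let $f$ be a test function and $f_p=\frac1m\sum_{j<m}\Pi^{p+j}f$. Fix a unit vector $x\in D$, and put
\[
F_\tau(J)=\int_Gf(Jux)\,\tau(u)\d u .
\]
Then $F_\tau\in\cF_\tau$, and $\|F_\tau\|_1\le2$ by Lemma~\ref{lem:lip}. For unit $J\in\cJ$, the function $h(u)=f_p(Jux)$ is $C$-Lipschitz on $G$. Its Fourier coefficient $\int h\tau$ equals $\frac1m\sum_j\Pi^{p+j}F_\tau(J)$, which has norm at most $2\epsilon$ for $|\tau|\le R$. We apply Parseval's formula, bounding the terms with $|\tau|>R$ by means of $\|\nabla h\|_2$, and obtain
\[
\Big\|h-\int h\Big\|_2^2\le C\big(R^{\dim G}\epsilon^2+R^{-2}\big).
\]
Since $h$ is $C$-Lipschitz, $\|h-\int h\|_\infty^{\dim G+2}\le C\|h-\int h\|_2^2$. By Lemma~\ref{lem:base}, $\int h$ is within $C\lambda^p$ of a number that does not depend on $J$.

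So $f_p$ is constant, up to the stated error, on the set $\Lambda$ of all $J\cdot\hat x$. By transitivity, $\Lambda$ contains every line in the range of an element of $\cJ$. Hence $d(W\cdot\hat y,\Lambda)\le\varepsilon_W/\|Wy\|$ for unit $y$, and $\ee\,d(\hat x_l,\Lambda)\le C\lambda^l$ from every starting point. With $l=mn-p$, it follows that $f_{mn}=\Pi^lf_p$ is constant on all of $\P(\cc^k)$, up to the stated error. We conclude because $\nu\inv(f_{mn})=\nu\inv(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Use \eqref{eq:stretched} in Proposition~\ref{prop:sum}, with $\log R$ a small multiple of $n^{1/(A+2)}$. Note that $1/(A+2)=r/(3r+2)$.
\end{proof}

The proof also shows that transitivity of $G$ implies uniqueness, as was known from \cite{BPS}.

\section{Geometric convergence}\label{sec:geom}

\subsection{A non-concentration criterion}

Let $\mathfrak g$ be the Lie algebra of $G$. Let $\tau_0$ be the (reducible) representation of $G$ on the orthogonal complement of the invariant vectors in $\bigwedge\mathfrak g_\cc$. Every proper closed connected subgroup fixes a unit vector of $\tau_0$, because a nonzero proper subalgebra is not an ideal. Consider the following property.
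\begin{description}
\item[\nc] There are $a,c,C>0$ such that for all $n$, all $L\in\cL$, $J\in\cJ$ and all unit vectors $\psi,\psi'$,
\[
\int\one\big\{\|\tau_0([LWJ])\psi-\psi'\|\le e^{-an}\big\}\,\|LWJ\|^2\d\mu_n(W)\le Ce^{-cn}\|L\|^2\|J\|^2 .
\]
\end{description}

Let $\mathsf b_\delta$ be the uniform probability density on the ball of radius $\delta$ about the identity of $G$. Put $\eta_\delta=\eta*\mathsf b_\delta$, and write $H^{(t)}$ for the $t$-neighbourhood of $H$. We use the flattening lemma of Benoist and de Saxc\'e \cite[Lemma 2.5]{BdS}:
\begin{quote}
Given $\alpha,\kappa>0$, there is $\epsilon>0$ such that the following holds for small $\delta$. Let $\eta$ be a symmetric probability measure on $G$ with $\|\eta_\delta\|_2^2\ge\delta^{-\alpha}$. Suppose that $\eta*\eta(H^{(t)})\le\delta^{-\epsilon}t^\kappa$ for all $t\ge\delta$ and all proper closed connected subgroups $H$. Then $\|\eta_\delta*\eta_\delta\|_2\le\delta^\epsilon\|\eta_\delta\|_2$.
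\end{quote}

\begin{proposition}\label{prop:NC}
If \nc\ holds, then $\cE_n\le C\lambda^n$.
\end{proposition}
\begin{proof}
Let $n\ge n_1$, $\eta=\eta^n_{L,J}$ and $e^{-an}\le t\le1$. Write $W=W''W'$, where $W''$ has length $\lfloor a^{-1}\log(1/t)\rfloor$. Apply \nc\ to the pair $(L,W'J)$, integrate in $W'$, and use \eqref{eq:w}. With $\kappa=c/a$, this gives
\[
\sup_{\psi,\psi'}\ \eta\{g:\|\tau_0(g)\psi-\psi'\|\le t\}\le Ct^\kappa .
\]
This bound is invariant under left and right translations. So it passes to all convolution powers of $\eta'=\check\eta*\eta$, where $\check\eta$ is the image of $\eta$ under inversion. These powers therefore give mass at most $Ct^\kappa$ to $H^{(t)}$, for $t\ge e^{-an}$ and $H$ proper, closed and connected.

We now run the Bourgain--Gamburd argument. Given $\tau$ with $|\tau|$ large, take $\delta=c_1/|\tau|$, with $c_1$ so small that $\|\tau(\mathsf b_\delta)-\id\|\le\frac12$. Take $n=\lceil a^{-1}\log(1/\delta)\rceil$. We have $\|\eta'_\delta\|_2\le C\delta^{-\dim G/2}$ and $\mathsf b_\delta\le C\,\mathsf b_\delta*\mathsf b_\delta$. So repeated flattening gives
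\[
\big\|(\eta'^{*2^j})_\delta\big\|_2^2\le\delta^{-1/2}
\]
for some $j$ bounded independently of $\tau$, $L$ and $J$. By Parseval's formula, $d_\tau\|\tau(\eta)\|^{2^{j+2}}\le4\delta^{-1/2}$. Since $d_\tau\ge c|\tau|$, we obtain $\beta_n(\tau)\le|\tau|^{-c}$.

Corollary~\ref{cor:iterate} with $l=\lceil C\log|\tau|\rceil$ now gives $\|\Pi^pF\|_0\le C|\tau|^C\lambda^p\|F\|_1$ on $\cF_\tau$, with $\lambda$ independent of $\tau$. The finitely many remaining $\tau$ satisfy the same bound by Lemma~\ref{lem:low} and Corollary~\ref{cor:iterate}. Apply Proposition~\ref{prop:sum} with $\log R$ a small multiple of $n$.
\end{proof}

\subsection{Invertible matrices}

Cases (b) and (c) of Theorem~\ref{thm:geometric} follow from Proposition~\ref{prop:NC} and the next statement.

\begin{proposition}\label{prop:dichotomy}
Assume that \mom\ holds and that \nc\ fails. Then $\mu$ splits. Moreover there is a set $\Omega\subset\supp\mu$ of full measure such that the classes $[PW\iota]$, with $W$ a product of elements of $\Omega$ and $PW\iota\ne0$, generate a dense subgroup of $G$ with no spectral gap.
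\end{proposition}

In this subsection we assume \mom, and we form words only from invertible elements of $\supp\mu$. This does not change $S$. Let $\Gamma$ be the group they generate.

Let $X$ and $Y$ be the real Zariski closures of $\cJ$ and $\cL$. A word maps $X$ into itself, hence onto itself. So $\Gamma$ permutes the irreducible components of $X$, and likewise those of $Y$. Each component is a cone, and is $K$-invariant because $K$ is connected. Compact linear groups are algebraic, so the cone over the preimage in $K$ of a closed subgroup of $G$ is Zariski closed. In particular $LJ\in\rr_+K$ for all $(L,J)\in Y\times X$. \emph{Generic} will mean: in a nonempty Zariski open subset of a component.

\begin{lemma}\label{lem:components}
The components $X_i$ of $X$ and $Y_i$ of $Y$ can be indexed by the same set $I$, in such a way that $Y_jX_i\neq\{0\}$ exactly when $i=j$. If $U_i$ is the span of the ranges of the elements of $X_i$, then $\cc^k=\bigoplus_iU_i$. The group $\Gamma$ acts transitively on $I$, with $WX_i=X_{Wi}$, $WU_i=U_{Wi}$ and $Y_{Wi}W=Y_i$.
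\end{lemma}
\begin{proof}
Write $i\sim j$ if $Y_jX_i\ne\{0\}$. Fix $j$ and $i'$. Choose $L\in\cL\cap Y_j$ such that $LX_i\neq\{0\}$ for all $i\sim j$. Choose $J'\in\cJ\cap X_{i'}$ lying in no other component. Let $W$ be a word with a multiple very close to $J'L$.

If $i\sim j$, take $J\in X_i$ with $LJ\ne0$. A multiple of $WJ$ is close to $J'LJ$, so it lies in no component other than $X_{i'}$. Hence $WX_i=X_{i'}$. Since $W$ permutes the components, at most one $i$ satisfies $i\sim j$. The symmetric statement holds too.

By irreducibility every component is related to some component. So $\sim$ is a bijection, and the argument shows that $\Gamma$ is transitive. The sum of the $U_i$ is direct because $Y_j$ vanishes on $U_i$ for $i\ne j$, while $\cL$ separates points. The remaining assertions follow.
\end{proof}

The next lemma is a version, for our weights and for subvarieties, of Guivarc'h's regularity theorem \cite{Guivarch}. Its first step adapts Furstenberg's argument on atoms of maximal mass. For a real polynomial $q$ on $\mathrm{Hom}(D,\cc^k)$, let $\|q\|_i$ be the maximum of $|q|$ on the unit sphere of $X_i$.

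\begin{lemma}\label{lem:regular}
For every $d\ge1$ and $a>0$ there are $C,c>0$ with the following property. If $q$ is $K$-invariant and homogeneous of degree $d$, with $\|q\|_i=1$, and if $J\in\cJ$ has norm $1$, then
\[
\int\one\big\{WJ\in X_i,\ |q(WJ)|\le e^{-an}\|WJ\|^d\big\}\,\|WJ\|^2\d\mu_n(W)\le Ce^{-cn}.
\]
The analogous statement holds for $LW$, with $L\in\cL$ and polynomials on $Y_i$.
\end{lemma}
\begin{proof}
Consider the chain $(J_n)$ on the unit sphere of $\cJ$ which jumps from $J$ to $vJ/\|vJ\|$ with probability $\|vJ\|^2\d\mu(v)$. Let $\chi$ be an invariant probability measure for it. By Lemma~\ref{lem:base}, every closed $K$-invariant set $Z$ satisfies
\begin{equation}\label{eq:port}
\limsup_n\ \sup_J\ \mathbb P_J(J_n\in Z)\le m\,\chi(Z).
\end{equation}

\emph{Step 1: $\chi\{J\in X_i:q(J)=0\}=0$.} For a Zariski closed $K$-invariant cone $Z\subset X$, put $\varrho(Z)=\frac1r\int_ZJJ^*\d\chi$. Invariance of $\chi$ gives
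\[
\varrho(Z)=\int v\,\varrho(v^{-1}Z)\,v^*\d\mu(v).
\]
In particular $\varrho(X)=\rho\inv$. Let $s(Z)$ be the least $s$ such that $\varrho(Z)\le s\rho\inv$.

Among the irreducible $Z$ with $\chi(Z)>0$, consider those of minimal dimension. Their pairwise intersections are $\chi$-null, so $\sum_Z s(Z)<\infty$. Hence $s$ attains its maximum $s^*>0$ on a finite family $\mathcal Z$ of them. For $Z\in\mathcal Z$, choose $y\ne0$ with $\langle y,\varrho(Z)y\rangle=s^*\langle y,\rho\inv y\rangle$. Then
\[
\int\big\langle v^*y,\ \big(s^*\rho\inv-\varrho(v^{-1}Z)\big)v^*y\big\rangle\d\mu(v)=0 .
\]
The integrand is nonnegative and $v^*y\ne0$, so $v^{-1}Z\in\mathcal Z$ for almost all $v$.

Thus $\bigcup\mathcal Z$ is stable under $S$. It contains a nonzero $J\in\cJ$, hence all the $J'LJ$ with $J'\in\cJ$ and $L\in\cL$, hence all of $X$. So the minimal dimension is $\dim X$. As $\{q=0\}\cap X_i$ has smaller dimension, it is null.

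\emph{Step 2: large deviations for $q\circ W$.} Let $\|W\|_i$ be the norm of $W$ on $U_{W^{-1}i}$, and put
\[
\theta=\frac{\|q\circ W\|_{W^{-1}i}}{\|q\|_i\,\|W\|_i^d}\in[\cond(W)^{-d},1],\qquad
Z_n(s)=\sup_{q,i}\int\theta^{-s}\,\|W\|_i^2\d\mu_n .
\]
The sequence $Z_n(s)$ is submultiplicative, because $\|W''W'\|_i\le\|W''\|_i\|W'\|_{W''^{-1}i}$. By \mom, $\int\cond(v)^sv^*v\d\mu\le(1+Cs)\id$ for $s\le s_0$. Hence
\begin{equation}\label{eq:cond}
\int\cond(W)^s\|W\|^2\d\mu_n\le k(1+Cs)^n .
\end{equation}

Fix finitely many unit elements of $\cJ$ whose ranges span every $U_j$. For each $W$ and $i$, one of them, $J$, satisfies $WJ\in X_i$ and $\|W\|_i\le C\|WJ\|$. Then $\theta\ge c|q(WJ)|/\|WJ\|^d$. Summing over these $J$, we get
\[
\int\one\{\theta\le1/n\}\,\|W\|_i^2\d\mu_n\le C\sum_J\mathbb P_J\big(J_n\in X_i,\ |q(J_n)|\le C/n\big).
\]
The right side tends to $0$ uniformly in $q$. This follows from \eqref{eq:port} and Step 1, since the restrictions $q|_{X_i}$ with $\|q\|_i=1$ form a compact set.

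Fix $b>0$ and split the integral defining $Z_n(b/n)$ according to whether $\theta>1/n$. The first part is at most $kn^{b/n}$. The second tends to $0$ by the Cauchy--Schwarz inequality and \eqref{eq:cond}. So $\limsup_nZ_n(b/n)\le k$.

Take $b=a^{-1}\log(4k)$, and $n_*$ so large that $Z_{n_*}(b/n_*)\le2k$ and $Z_1(b/n_*)<\infty$. Submultiplicativity and Markov's inequality give
\begin{equation}\label{eq:LD}
\int\one\{\theta\le e^{-an}\}\,\|W\|_i^2\d\mu_n\le C(2k)^{n/n_*}(4k)^{-n/n_*}=C\,2^{-n/n_*}.
\end{equation}

\emph{Step 3: conclusion.} We may assume that $a$ is small and $n$ is large. After subtracting a polynomial vanishing on $X_i$, we may also assume that the coefficients of $q$ are bounded by $C$. Let $\lambda$ be as in Lemma~\ref{lem:factor}. By that lemma, \eqref{eq:mass} and \eqref{eq:LD}, outside a set of exponentially small weight the matrices $W$ with $WJ\in X_i$ satisfy
\[
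\theta\ge e^{-an},\qquad\|WJ\|\ge e^{-an}\|W\|,\qquad\varepsilon_W\le\lambda^{n/2}\|W\| .
\]
Rescale such a $W$ so that $\|W\|=1$, scaling $L_W$ along with it. Since $q$ is $K$-invariant,
\[
q(WJ')=\|L_WJ'\|^d\,q(J_W)+O(\lambda^{n/2})\quad\text{for all unit }J'\in X .
\]
We have $\|q\circ W\|_{W^{-1}i}=\theta\|W\|_i^d\ge e^{-(d+1)an}$, so $|q(J_W)|\ge ce^{-(d+1)an}$. Taking $J'=J$ gives $|q(WJ)|\ge ce^{-(2d+1)an}$. As $a$ is arbitrarily small, this proves the first statement.

For the second, let $\mu^\dagger$ be the image of $\mu$ under $v\mapsto\rho\inv^{1/2}v^*\rho\inv^{-1/2}$. It is irreducible and satisfies \eqref{eq:stoch} and \mom. Take the image of $P$ as its idempotent. Since $\rho\inv=\varrho(X)$, the operator $P\rho\inv P^*$ on $D$ is scalar. So $\rho\inv^{1/2}P^*$ is a multiple of an isometry from $D$ onto the range of the new idempotent. Under this identification the group $K$ is unchanged, and $L\mapsto\rho\inv^{1/2}L^*$ maps $\cL$ onto the cone $\cJ$ of $\mu^\dagger$. This map changes norms by bounded factors, so the first statement for $\mu^\dagger$ gives the second for $\mu$.
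\end{proof}

For $L_1,L\in Y_i$ and $J,J'\in X_i$, define the \emph{rectangle}
\[
\Box(L_1,L;J,J')=[L_1J][LJ]^{-1}[LJ'][L_1J']^{-1}
\]
whenever the four products are nonzero. For $L_1\neq 0$, let $N(L_1)$ be the closed subgroup of $G$ generated by all the rectangles with first entry $L_1$.

\begin{lemma}\label{lem:rect}
Either all the groups $N(L_1)$ are trivial, or all are equal to $G$. If $L_1J_1\ne0$, the rectangles $\Box(L_1,L;J_1,J)$ generate a dense subgroup of $N(L_1)$.
\end{lemma}
\begin{proof}
A rectangle is the class of the polynomial expression $L_1J(LJ)^*LJ'(L_1J')^*$. So generic rectangles suffice to generate $N(L_1)$. The second assertion then follows from
\[
\Box(L_1,L;J,J')=\Box(L_1,L;J_1,J)^{-1}\,\Box(L_1,L;J_1,J').
\]
If also $L_2J_1\ne0$, put $g=[L_2J_1][L_1J_1]^{-1}$. For generic $L$ and $J$,
\[
\Box(L_2,L;J_1,J)=g\,\Box(L_1,L;J_1,J)\,\Box(L_1,L_2;J_1,J)^{-1}g^{-1}.
\]
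By symmetry, $N(L_2)=gN(L_1)g^{-1}$.

For $W\in\Gamma$ we have $\Box(L_1W,LW;J,J')=\Box(L_1,L;WJ,WJ')$, so $N(L_1W)=N(L_1)$. Hence all the groups $N(L_1)$ are conjugate. Taking $L_1=P$, $L_2=PW$ and $J_1=\iota$, we see that $[PW\iota]$ normalizes $N(P)$. These classes are dense in $G$, and $G$ is simple.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
\emph{First case: all the groups $N(L_1)$ equal $G$.} We show that \nc\ holds with $a=1$.

Fix $i\in I$. For $(L_1,\dots,L_p,J_1,\dots,J_p)\in Y_i^p\times X_i^p$, put $h_j=\Box(L_1,L_j;J_1,J_j)$ and
\[
\Theta=\prod_{j,j'}\|L_jJ_{j'}\|^{2M}\ \det\sum_{j=2}^p\big(2-\tau_0(h_j)-\tau_0(h_j)^*\big).
\]
On $\rr_+K$, the maps $A\mapsto\|A\|^2=\frac1r\tr A^*A$ and $A\mapsto\|A\|^{2\dim G}\tau_0([A])$ are polynomial. So for a large integer $M$, $\Theta$ is the restriction of a real polynomial which is homogeneous in each variable. By averaging, we may take this polynomial $K$-invariant in each variable. By Lemma~\ref{lem:rect}, finitely many rectangles $h_j$ have no common fixed vector in $\tau_0$. So for a suitable $p$, $\Theta$ does not vanish identically on $Y_i^p\times X_i^p$.

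Let $L\in\cL$ and $J\in\cJ$ have norm $1$. Write $W=W''W'$, with lengths $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Let $\xi$ be the image of $\|LW''\|^2\d\mu_{\lceil n/2\rceil}$ under $W''\mapsto LW''/\|LW''\|$, restricted to $Y_i$. Define $\xi'$ on $X_i$ in the same way from $W'J$. Both measures have mass at most $k$.

Call a pair $(L',J')$ \emph{bad} if $L'J'\ne0$ and $\|\tau_0([L'J'])\psi-\psi'\|\le e^{-n}$. Let $b_i$ be the $\xi\otimes\xi'$-measure of the set of bad pairs. The integral in \nc\ is at most $\sum_ib_i$.

By two applications of H\"older's inequality, the tuples in which all $p^2$ pairs $(L_j,J_{j'})$ are bad have $\xi^{\otimes p}\otimes\xi'^{\otimes p}$-measure at least $c\,b_i^{p^2}$. For such a tuple, each $\tau_0(h_j)$ moves $\psi'$ by at most $4e^{-n}$. Hence $|\Theta|\le Ce^{-2n}$.

On the other hand, let $\Theta_j$ be the maximum of $|\Theta|$ when the first $j$ variables are fixed and the others range over the unit spheres of $Y_i$ and $X_i$. Thus $\Theta_0$ is a positive constant and $\Theta_{2p}=|\Theta|$. Given the first $j$ variables, freeze those after the $(j+1)$th at maximizing values, and apply Lemma~\ref{lem:regular} in the $(j+1)$th. This shows that $\Theta_{j+1}\ge e^{-n/(2p)}\Theta_j$ outside a set of measure $Ce^{-cn}$. So $|\Theta|\ge ce^{-n}$ outside a set of measure $Ce^{-cn}$. For large $n$ we conclude that $b_i^{p^2}\le Ce^{-cn}$, which proves \nc.

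\smallskip
\emph{Second case: all rectangles are trivial.} We first show that $\mu$ splits.

Choose $(L_i,J_i)\in Y_i\times X_i$ with $L_iJ_i=\id$. For the component containing $\iota$, which we index by $0$, choose $(P,\iota)$. For $(L,J)\in Y_i\times X_i$, put $L^\flat=(LJ_i)^*L$ and $J^\flat=J(L_iJ)^*$. Triviality of rectangles means that $L^\flat J^\flat$ is always scalar.

Let $\cY_i$ be the complex span of the $J^\flat$. For generic $J$ and $L$, the range of $J^\flat$ is that of $J$, and the kernel of $L^\flat$ is that of $L$. So the evaluation map $\cY_i\otimes D\to U_i$ is onto, and the scalar forms $y\mapsto L^\flat y$ span the dual of $\cY_i$. Applying these forms shows that the evaluation map is also injective. We identify $U_i$ with $\cY_i\otimes D$.

A generic $J\in X_i$ is then a pure tensor $y\otimes u$ with $u\in K$. A generic $L\in Y_i$ is a pure tensor $y'\otimes u'$, with $y'$ a linear form and $u'\in K$. These conditions are Zariski closed, so they hold on all of $X_i$ and $Y_i$.

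Let $W\in\Gamma$, $J=y\otimes u\in X_i$ and $L=y'\otimes u'\in Y_{Wi}$. When $(y'\otimes\id)W(y\otimes\id)$ is nonzero, its class in $G$ does not depend on $y'$, because $WJ$ is a pure tensor. It does not depend on $y$ either, because $LW$ is a pure tensor. By irreducibility of the components, it is a constant $u(W,i)\in G$. Since these $y$ and $y'$ span, $W|_{U_i}$ is the tensor product of a linear map and a lift of $u(W,i)$. So $\mu$ splits. Moreover
\begin{equation}\label{eq:cocycle}
u(W'W,i)=u(W',Wi)\,u(W,i),\qquad[LWJ]=[u']\,u(W,i)\,[u],\qquad[PW\iota]=u(W,0),
\end{equation}
whenever the classes are defined.

Let $d_0=2k^8$ and $\cH=\ell^2(I)\otimes\bigoplus_{d_\tau>d_0}V_\tau$. The formula $\sigma(W)(e_i\otimes\zeta)=e_{Wi}\otimes\tau(u(W,i))\zeta$, for $\zeta\in V_\tau$, defines a unitary representation of $\Gamma$ on $\cH$. On the space of linear maps $\Xi:\cc^k\to\cc^k\otimes\cH$, with Hilbert norm $|\Xi|^2=\tr(\rho\inv\Xi^*\Xi)$, define
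\[
\cT\Xi=\int\big(v^*\otimes\sigma(v)^{-1}\big)\,\Xi\,v\d\mu(v).
\]
Expanding the square, and using \eqref{eq:stoch} and $\phi(\rho\inv)=\rho\inv$, we find
\begin{equation}\label{eq:var}
\int\big|(\id\otimes\sigma(v)^{-1})\,\Xi\,v-(v\otimes\id)\cT\Xi\big|^2\d\mu(v)=|\Xi|^2-|\cT\Xi|^2 .
\end{equation}
So $\cT$ is a contraction.

Suppose first that its spectral radius is less than $1$. For unit $L\in\cL\cap Y_j$ and $J\in\cJ$, apply $\cT^n$ to $L^*L\otimes(e_j\otimes\zeta)$ and take the trace against $JJ^*$. By \eqref{eq:cocycle}, this gives
\begin{equation}\label{eq:highdim}
\Big\|\int\tau([LWJ])\,\|LWJ\|^2\d\mu_n\Big\|\le C\lambda^n\qquad(d_\tau>d_0).
\end{equation}
Let $B=\{g:\|\tau_0(g)\psi-\psi'\|\le\delta\}$. The orbit of $\psi$ is connected and has mean zero, so it contains $c/\delta$ points at mutual distances at least $5\delta$. By invariance, $B$ has Haar measure at most $C\delta$, and so does $B^{(\delta)}$ for the same reason.

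The function $h=\one_{B^{(\delta)}}*\mathsf b_\delta$ dominates $\one_B$. Its Fourier coefficients $\hat h(\tau)$ have norm at most $C\delta$, and
\[
\sum_\tau d_\tau\tr|\hat h(\tau)|\le\|\one_{B^{(\delta)}}\|_2\,\|\mathsf b_\delta\|_2\le C\delta^{-\dim G/2}.
\]
Only finitely many $\tau$ have $d_\tau\le d_0$. So, by \eqref{eq:highdim}, the weight of $\{[LWJ]\in B\}$ is at most $C\delta+C\lambda^n\delta^{-\dim G/2}$. Taking $\delta=e^{-an}$ with $a$ small proves \nc, contrary to our assumption.

Hence the spectral radius is $1$, and $\cT$ has an approximate eigenvalue $z$ with $|z|=1$. Let $(\Xi_t)$ be a corresponding sequence of unit vectors. By \eqref{eq:var}, after passing to a subsequence,
\[
(\id\otimes\sigma(v)^{-1})\,\Xi_t-z\,(v\otimes\id)\,\Xi_t\,v^{-1}\longrightarrow0
\]
for all $v$ in a set $\Omega\subset\supp\mu$ of invertible matrices, of full measure.

Let $A_t:\cc^{k^2}\to\cH$ have the entries of $\Xi_t$ as its columns. The last display says that $\sigma(v)^{-1}A_t-A_tB_v\to0$ for some matrix $B_v$. We may assume that $A_t^*A_t$ converges, and the limit is nonzero. Let $Q_t$ be the spectral projector of $A_tA_t^*$ for the eigenvalues that do not tend to $0$. Its rank is eventually a constant between $1$ and $k^2$, and $(\id-Q_t)\sigma(v)^{-1}Q_t\to0$. Therefore
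\[
\|\sigma(W)Q_t\sigma(W)^{-1}-Q_t\|_{\rm HS}\longrightarrow0
\]
for all $W$ in the group $\Gamma'$ generated by $\Omega$.

The group $\Gamma'$ is transitive on $I$, because $\Omega$ is dense in $\supp\mu$. So the diagonal block $Q_t^0$ of index $0$ has trace at least $1/k-o(1)$. As its rank is at most $k^2$, we get $\|Q^0_t\|_{\rm HS}^2\ge k^{-4}-o(1)$. By Schur's lemma, its average under conjugation by $G$ has squared HS norm at most $(\tr Q_t^0)^2/d_0\le k^{-4}/2$.

Subtract this average. We obtain vectors of norm bounded below, in a unitary representation of $G$ without invariant vectors. They are almost invariant under $u(W,0)$ for all $W\in\Gamma'$ fixing $0$. Such a representation embeds in a multiple of $L^2_0(G)$, so the group of these $u(W,0)$ has no spectral gap. By \eqref{eq:cocycle} it contains the classes $[PW\iota]$ of the statement, and these are dense in $G$.
\end{proof}

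\subsection{Matrices with algebraic entries}

We use the spectral gap theorem of Benoist and de Saxc\'e \cite[Theorem 1.2]{BdS}. It implies that a dense subgroup of $G$ has a spectral gap if its elements have algebraic entries in the adjoint representation, in some fixed basis of $\mathfrak g$. Singular matrices are removed by a renewal argument.

\begin{proof}[Proof of Theorem~\ref{thm:geometric}(a)]
The subspace $E$ is unique, so it is defined over $\overline{\mathbb Q}$. The reduction to $E=\cc^k$ therefore preserves the hypothesis. Let $w$ be a nonzero word of minimal rank, and let $E'$ be its range. Let $S_w$ be the closure of the set of multiples of the words $wB$. It is a right ideal of $S$.

\emph{Choice of $P$.} The construction of Section~\ref{sec:dark} gives an idempotent of rank $r$ in $S_w$. Take a word $W=wB$ with a multiple close to it, and let $P$ be the spectral projector of $W$ for its $r$ largest eigenvalues. Then $P$ has algebraic entries.

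The limit points of $W^j/\|W^j\|$ are nonzero elements of $S$ with range inside that of $P$. By Lemma~\ref{lem:rank}, the range of $P$ is dark, so $W$ acts on it as a multiple of a unitary map. Hence $P$ is a limit of multiples of powers of $W$, and $P\in S_w$. We use this $P$; Lemma~\ref{lem:trans} applies to it.

In an orthonormal basis of $D$ with algebraic entries, the classes $[PW\iota]$ of words act on $\mathfrak{su}(r)$ by algebraic matrices. The Lie algebra $\mathfrak g$ of their Zariski closure therefore has a basis with algebraic coordinates, and their matrices in that basis are algebraic.

\emph{The induced measure.} Run the trajectory. Whenever the most recent letters spell $w$, and all of them come after the last mark, place a mark with probability $\frac12$. By \eqref{eq:PF}, the waiting time for the next mark has an exponential tail, uniformly in the state.

Call the words between consecutive marks \emph{excursions}. Every word $wB$ can occur as an excursion. From the state $\hat x$, an excursion $W$ has probability $\omega(W)\|Wx\|^2$, where $\omega(W)>0$ does not depend on $x$. Define a measure on $\mathrm{End}(E')$ by
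\[
\mu'=\sum_W\omega(W)\,\delta_{W|_{E'}},
\]
omitting the terms with $W|_{E'}=0$. It satisfies \eqref{eq:stoch}, and it is irreducible because the words span $M_k(\cc)$.

By minimality of the rank of $w$, every nonzero $W|_{E'}$ is invertible. If $W$ has length $n$, the determinant of $W|_{E'}$ is a nonzero element of a fixed number field, whose denominator and conjugates are at most $e^{Cn}$. So it has modulus at least $e^{-Cn}$, and $\cond(W|_{E'})\le e^{Cn}$. With the exponential tail, this gives \mom\ for $\mu'$.

If $A$ belongs to the closed semigroup of $\mu'$, then $Aw\in S$ has the same rank as $A$. So $P|_{E'}$ is an idempotent of minimal rank for $\mu'$. Since $PS\subset S_w$, the measure $\mu'$ has the same group $K$ as $\mu$, and its cone $\cL$ contains $L|_{E'}$ for all $L\in\cL$. Its cone $\cJ$ contains $WJ$ for every excursion $W$ and every $J\in\cJ$.

A set of full $\mu'$-measure contains all the atoms. So Proposition~\ref{prop:dichotomy} and the theorem of Benoist and de Saxc\'e show that $\mu'$ satisfies \nc, with some constant $a$.

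\emph{Return to $\mu$.} Let $L,J$ have norm $1$. For a small $b>0$, the event that there are at most $bn$ marks up to time $n$ has probability at most $Ce^{-cn}$. It contributes at most this much to the integral in \nc. On the complement we have $W=W''W'W_0$. Here $W_0$ is the first excursion, $W'$ is a product of $j$ excursions with $bn-1\le j\le n$, and $W''$ is a possibly empty word of length at most $n$.

Drop the constraint on the total length, and apply \nc\ for $\mu'_j$ to the pair $(LW''|_{E'},W_0J)$. This is legitimate because $e^{-an}\le e^{-aj}$. The contribution is at most
\[
\sum_{bn-1\le j\le n}Ce^{-cj}\ \sum_{W_0}\omega(W_0)\|W_0J\|^2\ \sum_{l=0}^n\int\|LW''\|^2\d\mu_l(W'')\le Cn^2e^{-cbn}.
\]
So $\mu$ satisfies \nc, and Proposition~\ref{prop:NC} concludes the proof.
\end{proof}

\appendix

\section{Random rotations of the sphere}\label{app:su2}

\begin{proposition}
Suppose that $\cE_n$ decays geometrically for every finitely supported probability measure on $SU(2)$ whose kernel $\Pi$ has a unique invariant probability measure. Then every dense subgroup of $SO(3)$ has a spectral gap.
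\end{proposition}
\begin{proof}
A dense subgroup contains a finite symmetric set that generates a dense subgroup. Let $\mu$ be uniform on the preimage of this set in $SU(2)$. Then $r=2$, $m=1$ and $G=SO(3)$, so the invariant measure is unique.

The operator $\Pi$ is self-adjoint on $L^2(\P(\cc^2))$ and preserves each space of spherical harmonics. Let $f$ be a nonconstant harmonic with $\Pi f=zf$. Then $|z|^n\|f\|_\infty\le C\lambda^n\,\mathrm{Lip}(f)$ for all $n$, so $|z|\le\lambda$. Every irreducible representation of $SO(3)$ occurs among the spherical harmonics. Hence the averaging operator has norm at most $\lambda$ on $L^2_0(SO(3))$.
\end{proof}

\section{Time-reversal invariant measurements}\label{app:quat}

Let $k=2\ell$ with $\ell\ge2$, and let $\vartheta$ be an antiunitary map of $\cc^k$ with $\vartheta^2=-\id$. The matrices commuting with $\vartheta$ form the algebra $M_\ell(\mathbb H)$ of quaternionic matrices.

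\begin{proposition}
Let $\mu$ be carried by $GL_\ell(\mathbb H)$ and satisfy \eqref{eq:stoch} and \mom. Suppose that the real Zariski closure of $\Gamma$ contains $SL_\ell(\mathbb H)$. Then \pur\ fails, $\Pi$ has a unique invariant probability measure, and $\cE_n\le C\lambda^n$.
\end{proposition}
\begin{proof}
The invertible words are Zariski dense in $\Gamma$. So Zariski closed properties of words extend to $SL_\ell(\mathbb H)$. In particular $\mu$ is irreducible.

Each plane $\mathrm{span}(x,\vartheta x)$ is dark, so \pur\ fails. A subspace of dimension $3$ contains two vectors that are independent over $\mathbb H$. Some element of $SL_\ell(\mathbb H)$ dilates one and contracts the other, so the subspace is not dark. Thus $r=2$.

The idempotent $P$ is a complex multiple of a quaternionic matrix, hence is quaternionic. The relation $PW\iota\in\rr_+K$ extends to $W\in SL_\ell(\mathbb H)$. Therefore $G=SO(3)$, and the invariant measure is unique.

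A splitting would also extend to $SL_\ell(\mathbb H)$. It would give a nontrivial continuous homomorphism from this noncompact simple group to $PU(s)$, which is impossible. So Theorem~\ref{thm:geometric}(b) applies.
\end{proof}

\end{document}
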